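# Online Versatile Reservoir Computing for Exponentially Long Maintenance of Heterogeneous Complex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A versatile reservoir computer is a single machine that stands in for failed elements of a heterogeneous network. It has been shown numerically to sustain the network dynamics for a few Lyapunov times. We introduce a version that keeps learning from $m$ healthy elements while it is in service. For networks with dynamical noise, we prove that the trajectory of the whole repaired network is statistically indistinguishable from that of the intact one for a time exponential in $m$. For randomly placed failures, the guarantee needs no prior training, ergodicity or bound on the Lyapunov exponents. For phase oscillators it extends to every element, of any degree, and the long-time average of the order parameter is preserved exactly. We also prove that no machine can exceed an exponential horizon, and that machines frozen after training have a worst-case horizon only linear in their training data.

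*Background.–* The loss of a few elements can disable a network whose function depends on collective motion. Du, Fan and Wang [1] proposed to repair such failures with one "versatile" reservoir computer (RC), built on parallel [2] and parameter-aware [3] RC. Their machine is trained on a few sampled oscillators and then frozen. In simulations of phase and Lorenz networks, it maintained the dynamics for about 3 to 6 Lyapunov times after replacing an oscillator. More recently, Fan *et al.* [4] separated the machine into nodal and coupling modules and reproduced synchronization transitions on new networks. Neural differential equations with a similar additive structure also transfer between graphs [5], although hubs degrade their accuracy [6]. These studies are numerical.

Rigorous RC forecasting bounds grow exponentially with time [7], so they certify horizons only logarithmic in the training error. Guarantees for long-time statistics have been obtained under assumptions such as structural stability [8]. Online parameter estimation from a few observed particles has been analyzed for mean-field systems [9], but there the estimate does not replace a part of the observed system. How long can one machine replace an element of a general heterogeneous network, and what is the best that any machine can do? We answer these questions for noisy networks. The main observation is that the healthy elements continue to display the equations of the failed one, so learning need not stop at the failure.

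*Problem description.–* We consider the network of Ref. [1] with dynamical noise,

$$d\mathbf x_i=\mathbf f_i\,dt+\sigma\,d\mathbf W_i,\qquad \mathbf f_i=\mathbf F(\mathbf x_i,\beta_i)+\varepsilon\sum_{j=1}^N a_{ij}\mathbf H(\mathbf x_j,\mathbf x_i).\tag{1}$$

The states lie in $\mathbb R^\nu$ or on the torus $\mathbb T^\nu$, and the $\mathbf W_i$ are independent Brownian motions. The functions $\mathbf F$ and $\mathbf H$ are locally Lipschitz, and solutions exist for all time. As in Ref. [1], the links $a_{ij}$, the degrees $k_i$ and the parameters $\beta_i$ are known, while $\mathbf F$ and $\varepsilon\mathbf H$ are not. The noise level $\sigma>0$ can be read from the quadratic variation of any signal.

A set $M$ of $m$ nodes is sampled, together with their coupling signals, from time $-T_0\le0$ onward. At $t=0$ a disjoint set $S$ of $s$ nodes fails and is replaced by the machine. Let $P$ and $Q$ be the laws of the intact and the repaired network. We measure performance by the total variation distance and the associated maintenance horizon,

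$$\Delta(T)=\sup_{\mathcal A}|P(\mathcal A)-Q(\mathcal A)|,\qquad T_\eta=\sup\{T:\Delta(T)\le\eta\}.$$

Here $\mathcal A$ ranges over all events determined by the trajectories of **all** $N$ nodes on $[-T_0,T]$.

A perfect hardware backup, started from the same state but with its own noise, also produces the law $P$. Up to time $T_\eta$, therefore, no test distinguishes the machine from a perfect backup with an advantage above $\eta$. This covers the entire curve $R(t)$ of the order parameter. It also covers the time for which the network tracks a given reference orbit, which is the type of criterion used in Ref. [1].

*Method.–* We use a feature library as the reservoir, as in next-generation RC [10], and sum the coupling features over neighbors, as in Refs. [4,5]:

$$\boldsymbol\phi_i=\Big(\boldsymbol\psi(\mathbf x_i,\beta_i),\ \sum_j a_{ij}\,\boldsymbol\chi(\mathbf x_j,\mathbf x_i)\Big)\in\mathbb R^D .\tag{2}$$

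The features are locally Lipschitz. The size $D$ does not depend on the degree, so the delay padding of Ref. [1] is not needed. The readout is a $D\times\nu$ matrix, fitted by running ridge regression on a learning set $U$:

$$\hat w=V^{-1}Y,\qquad V=\sigma^2I+\sum_{l\in U}\int_{-T_0}^t\boldsymbol\phi_l\boldsymbol\phi_l^{\top}dt',\qquad Y=\sum_{l\in U}\int_{-T_0}^t\boldsymbol\phi_l\,d\mathbf x_l^{\top}.\tag{3}$$

Each failed node $i\in S$ continues from its state at the failure according to

$$d\mathbf x_i=\hat w^{\top}\boldsymbol\phi_i\,dt+\sigma\,d\mathbf W_i,\tag{4}$$

where the machine generates the noise. Recursive least squares in closed loop is familiar from FORCE learning [11].

We use two configurations.

- **Configuration I** has no training period ($T_0=0$) and $U=M\cup S$. The machine treats its own output as data, as in Bayesian predictive resampling [12].
- **Configuration II** has $T_0>0$ and $U=M$. Before use in Eq. (4), $\hat w$ is projected onto a ball of radius $w_{\max}$.

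Matrix norms $|\cdot|$ are Frobenius norms. All proofs are in the Supplementary Materials (SM).

*Results.–* We begin with arbitrary networks and dynamics. For any fixed readout $w$, define the mean feature strength and the mean approximation error on the intact network:

$$\Phi^2=\frac1{NT}\sum_i E_P\!\int_0^T|\boldsymbol\phi_i|^2dt,\qquad \delta^2=\frac1{NT}\sum_iE_P\!\int_0^T|\mathbf f_i-w^\top\boldsymbol\phi_i|^2dt .$$

**Theorem 1.** *Use Configuration I. Let $M$ and $S$ be uniformly random disjoint sets, independent of the initial state and the noise, and put $n=m+s$. For every $T$ and $w$, the average over $M$ and $S$ satisfies*

$$\overline{\Delta(T)^2}\le\frac{s}{4n}\left[\nu D\ln\!\Big(1+\frac{nT\Phi^2}{\sigma^2D}\Big)+|w|^2\right]+\frac{sT\delta^2}{4\sigma^2}.\tag{5}$$

The reason is a symmetry. The total error of online regression on $n$ nodes grows only as $\ln T$. In the intact network the failed nodes are a random subset of these nodes, so they carry a share $s/n$ of that error. Girsanov's theorem converts this share into a bound for the closed loop. The logarithmic error bound is classical in discrete time [13], and related symmetry arguments occur in leave-one-out analysis [14].

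Suppose that the library spans the equations ($\delta=0$), and let $\Phi^2$ now denote a bound valid for all $T$. Markov's inequality gives, for all but a fraction $\alpha$ of the choices of $M$ and $S$,

$$T_\eta\ge\frac{\sigma^2D}{n\Phi^2}\left[\exp\!\Big(\frac{4\alpha\eta^2n/s-|w|^2}{\nu D}\Big)-1\right].\tag{6}$$

The horizon is thus exponential in $m/(sD)$. No Lyapunov exponent appears. The network structure and the noise level enter only the prefactor, so the noise may be exponentially weak in $m/(sD)$. We apply this to three classes of networks (see SM).

(a) *Phase oscillators*, including Models A and B of Ref. [1] with noise. For a fixed Fourier library, $\Phi^2\le C\bar\kappa$, where $\bar\kappa=N^{-1}\sum_i(1+k_i)^2$. There is no further dependence on $N$.

As an example, take Kuramoto oscillators with $k_i=3$, $|\omega_i|\le1$, $\varepsilon=0.4$ and $\sigma=0.1$. Use the features $\omega_i$, $\sum_ja_{ij}\sin(\theta_j-\theta_i)$ and $\sum_ja_{ij}\cos(\theta_j-\theta_i)$. Then $D=3$, $\Phi^2\le10$ and $|w|^2=1.16$. For $s=1$ and $m=1000$, Eq. (5) gives $\overline\Delta<0.15$ at $T=10^6$, for any $N>1000$.

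(b) *Lorenz oscillators* coupled diffusively through $x$, as in Model C of Ref. [1]. A quadratic library has $\delta=0$ and $\Phi^2\le CN^2$ on any graph, so Eq. (6) applies.

(c) *Unknown analytic equations on a torus.* Let $\mathbf F$ and $\mathbf H$ be analytic functions of at most $q$ variables each. A Fourier–Chebyshev library of polylogarithmic size gives

$$\overline{\Delta(T)^2}\le C\,\frac sn\,\ln^{q+1}\!\Big(2+\frac{nT\bar\kappa}{\sigma^2}\Big).\tag{7}$$

The horizon then grows as $\exp[c(n/s)^{1/(q+1)}]$. For phase oscillators with an unknown analytic function of the phase difference, $q=1$.

Theorem 1 leaves out a small fraction of failures, which could include the hubs. We next remove this exception for oscillators on a torus. Suppose that $\mathbf f_i=w^\top\boldsymbol\phi_i$ with $|w|\le w_{\max}$, and that the library is bounded and Lipschitz. We place two conditions on the sampled set.

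- (C1) The sampled nodes and their neighbors have degree at most $k_0$.
- (C2) $m^{-1}\sum_{l\in M}\langle\boldsymbol\phi_l\boldsymbol\phi_l^\top\rangle\succeq\gamma I$ for some $\gamma>0$, where $\langle\cdot\rangle$ averages over independent uniform states.

Both can be checked without knowing the dynamics. For the features $\omega_i$ and the first $L$ harmonics of the phase differences, (C2) holds with $\gamma=\min\{m^{-1}\sum_M\omega_l^2,\,1/2\}$ if no sampled node is isolated.

**Theorem 2.** *Use Configuration II under these assumptions. There are constants $C$ and $T_*$, depending only on $\nu,\sigma,\gamma,k_0,w_{\max}$ and the library, such that the following holds for $T_0\ge T_*$. For every initial state and **every** set $S$ disjoint from $M$,*

$$\Delta(T)^2\le C\,\frac{\kappa_S}{m}\ln\!\Big(1+\frac T{T_0}\Big),\qquad\kappa_S=\sum_{i\in S}(1+k_i)^2 .\tag{8}$$

*Hence $T_\eta\ge T_0\,[e^{\eta^2m/(C\kappa_S)}-1]$. Moreover, for every Lipschitz observable $R$, the average $T^{-1}\int_0^TR\,dt$ in the repaired network converges in mean square to the stationary mean of $R$ in the intact network. The root-mean-square error is $O(T^{-1/2})$.*

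A machine trained on low-degree nodes can therefore replace a hub of unseen degree. The time-averaged order parameter is preserved exactly, even with a single sampled node if that node satisfies (C1) and (C2).

We now show that these horizons have the right form. Add an unknown constant $\lambda b_l$ to the first component of each $\mathbf f_l$. The numbers $b_l$ are known, and $\lambda$ is a standard normal variable independent of the initial state and the noise. Everything else is revealed to the machine. Let a node $i$ with $b_i>0$ fail.

Call a set of nodes *closed* if their drifts depend only on states in that set. The whole network is always closed, and every set is closed when $\mathbf H$ is constant. The machine observes a closed set $\mathcal O_0$ during training and a closed set $\mathcal O\subseteq\mathcal O_0$ afterwards, with $i\in\mathcal O$. It may be any causal, randomized rule for which the closed loop is well posed. Put $B_0=\sum_{\mathcal O_0}b_l^2$ and $B=\sum_{\mathcal O}b_l^2$.

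**Theorem 3.** *For every such machine, $E_\lambda\Delta(T)\ge1/2$ whenever*

$$T\ge T_\dagger=\frac{4(\sigma^2+B_0T_0)}{B}\;2^{136B/b_i^2}.\tag{9}$$

Since $\Pr(|\lambda|>2)<0.05$, some $|\lambda|\le2$ then has $\Delta(T)\ge0.45$. Three choices of $b_l$ give three consequences.

1. *Frozen machines.* Take $b_l=1$ and $\mathbf H$ constant, and let $\mathcal O$ consist of $i$ and its neighbors. Then $T_\dagger=C(k_i)(\sigma^2+|\mathcal O_0|T_0)$. A machine that listens only to its neighbors after training, as in Ref. [1], thus has a worst-case horizon at most **linear** in its training data, whatever its size.

2. *Degree.* Take $b_l=k_l$, which is an unknown constant in $\varepsilon\mathbf H$. Let all degrees except $k_i$ be bounded, and let $\mathcal O_0=\mathcal O$ consist of $M$, $i$ and their neighbors. For constant $\mathbf H$, we get $T_\dagger\le(T_0+\sigma^2)e^{C(1+m/k_i^2)}$. For arbitrary $\mathbf H$, the same holds with $N$ in place of $m$, even if every node is observed. The exponent $m/k_i^2$ in Theorem 2 is therefore optimal up to constants.

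3. *Library size.* Divide any network into $D$ equal parameter classes with independent unknown shifts, and let $b_l$ indicate the class of $i$. Condition on the other shifts and let every node be observed. Then $B/b_i^2=N/D$ for every $i$. This matches the exponent in Eq. (6) for $s=1$ and $m=N-1$, up to constants.

Finally, the symmetry behind Theorem 1 has an elementary noise-free counterpart.

**Proposition 4.** *Let $\sigma=0$, and suppose that an analytic library spans the equations. Fit the readout by least squares to the velocities of the sampled nodes on any interval $[-T_0,0]$ with $T_0>0$. For uniformly random $M$ and $S$, the repaired network follows the original trajectory exactly and forever, with probability at least $1-sD/(m+1)$.*

*Discussions.–* Earlier versatile and modular machines [1,4] complete their training before they are used. In a noisy network, Theorem 3 shows that this limits the worst-case horizon to be linear in the data. Continued learning makes it exponential in the number of sampled nodes. Chaos limits how long a particular trajectory can be tracked, for a hardware backup as much as for a machine, but it does not limit how long the machine can pass for that backup. The problem resembles sample amplification [15], where extra samples are fabricated from a fixed data set. Here they must be produced in real time and fed back into their source.

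The results have the following limits.

- They are analytical and assume continuous observation. The constants are not optimized, and Eq. (5) is uninformative at the sample sizes $m\le10$ of Ref. [1].
- Theorems 1–3 require noise. Without noise we treat only exact libraries.
- The guarantee for every element is proved on the torus. For Lorenz networks we cover most failures.
- The lower bounds under partial observation use constant $\mathbf H$, so they are worst-case statements.
- We have not shown that the dependence on $s$, or the power in Eq. (7), is optimal.

## Supplementary Materials

### S1. From the open loop to the closed loop

Run Eq. (3) on the intact network and put $\mathbf e_l=\hat w^\top\boldsymbol\phi_l-\mathbf f_l$, with the projected readout in Configuration II. We claim that

$$\Delta(T)^2\le\frac1{4\sigma^2}\,E_P\int_0^T\sum_{i\in S}|\mathbf e_i|^2dt.\tag{S1}$$

Under both laws, $(\mathbf x,V,Y)$ solves a stochastic differential equation with locally Lipschitz coefficients, because $V\succeq\sigma^2I$. The equation under $Q$ is obtained from that under $P$ by replacing $d\mathbf W_i$ with $d\mathbf W_i+\mathbf e_i\,dt/\sigma$ for $i\in S$ and $t\ge0$.

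Let $\tau_k$ be the exit time of $(\mathbf x,V,Y)$ from the ball of radius $k$. Before $\tau_k$ the $\mathbf e_i$ are bounded, so Girsanov's theorem [16] applies. The relative entropy of $P$ with respect to $Q$, up to time $T\wedge\tau_k$, is at most

$$\mathcal K=\frac1{2\sigma^2}E_P\int_0^T\sum_{i\in S}|\mathbf e_i|^2dt.$$

Pinsker's inequality gives $P(\mathcal A\cap\{\tau_k>T\})\le Q(\mathcal A)+\sqrt{\mathcal K/2}$ for every event $\mathcal A$. Under $P$ we have $\tau_k\to\infty$. Letting $k\to\infty$, and doing the same for the complement of $\mathcal A$, proves Eq. (S1). Any blow-up of the repaired network is counted in $\Delta$.

### S2. Proof of Theorem 1

Fix $U$ and work under $P$. Put

$$\mathbf r_l=\mathbf f_l-w^\top\boldsymbol\phi_l,\qquad \mathbf g_l=(\hat w-w)^\top\boldsymbol\phi_l,\qquad Z=V(\hat w-w)=Y-Vw,$$

so that $\mathbf e_l=\mathbf g_l-\mathbf r_l$. Equations (1) and (3) give

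$$dZ=\sum_{l\in U}\boldsymbol\phi_l(\mathbf r_l\,dt+\sigma\,d\mathbf W_l)^\top,\qquad Z(0)=-\sigma^2w.$$

Let $\Omega=\operatorname{tr}(Z^\top V^{-1}Z)\ge0$, so that $\Omega(0)=\sigma^2|w|^2$. We use $dV^{-1}=-V^{-1}(dV)V^{-1}$ and $d\ln\det V=\sum_U\boldsymbol\phi_l^\top V^{-1}\boldsymbol\phi_l\,dt$. Itô's formula gives

$$d\Omega=\sum_{l\in U}\big(2\mathbf g_l\!\cdot\!\mathbf r_l-|\mathbf g_l|^2\big)dt+\nu\sigma^2\,d\ln\det V+2\sigma\sum_{l\in U}\mathbf g_l\!\cdot\!d\mathbf W_l.$$

Note that $2\mathbf g_l\cdot\mathbf r_l-|\mathbf g_l|^2=|\mathbf r_l|^2-|\mathbf e_l|^2$. Integrate to $T\wedge\tau_k$, take expectations, discard the final value $\Omega\ge0$, and let $k\to\infty$ by monotone convergence. This yields

$$E_P\!\int_0^T\!\sum_{l\in U}|\mathbf e_l|^2dt\le\sigma^2|w|^2+E_P\!\int_0^T\!\sum_{l\in U}|\mathbf r_l|^2dt+\nu\sigma^2E_P\ln\det\frac{V(T)}{\sigma^2}.\tag{S2}$$

The arithmetic–geometric mean inequality gives

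$$\ln\det\frac{V(T)}{\sigma^2}\le D\ln\Big(1+\frac1{\sigma^2D}\sum_{l\in U}\int_0^T|\boldsymbol\phi_l|^2dt\Big).$$

The law $P$ does not depend on $M$ or $S$. Under $P$, the errors $\mathbf e_l$ depend on these sets only through their union $U$. Given $U$, the set $S$ is a uniform $s$-element subset of $U$. The average of the right side of Eq. (S1) over $S$ is therefore $s/(4\sigma^2n)$ times the left side of Eq. (S2).

Now average over $U$, which contains each node with probability $n/N$. The residual term becomes $nT\delta^2$. By Jensen's inequality, the mean log-determinant is at most $D\ln[1+nT\Phi^2/(\sigma^2D)]$. This proves Eq. (5). ∎

### S3. The three classes of networks

(a) If all library functions are bounded by 1, Eq. (2) gives $|\boldsymbol\phi_i|^2\le D(1+k_i)^2$. Hence $\Phi^2\le D\bar\kappa$. In the numerical example, $|\boldsymbol\phi_i|^2=\omega_i^2+|\sum_ja_{ij}e^{\mathrm i(\theta_j-\theta_i)}|^2\le10$.

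(b) Write the Lorenz field as $\big(\beta^{(1)}(y-x),\ x(\beta^{(2)}-z)-y,\ xy-\beta^{(3)}z\big)$. Assume that the parameters lie in a compact set of positive values, that $\varepsilon\ge0$, and that the initial states are bounded. Let $\boldsymbol\psi$ contain the monomials of degree at most two in $(\mathbf x_i,\beta_i)$, and let $\boldsymbol\chi=\mathbf x_j-\mathbf x_i$. Then $\delta=0$.

Put $c_i=\beta_i^{(1)}+\beta_i^{(2)}$ and $\mathcal E=\sum_i[x_i^2+y_i^2+(z_i-c_i)^2]$. The drift of $\mathcal E$ is

$$-2\sum_i\big[\beta_i^{(1)}x_i^2+y_i^2+\beta_i^{(3)}z_i(z_i-c_i)\big]-\varepsilon\sum_{i,j}a_{ij}(x_i-x_j)^2+3N\sigma^2\le-c\mathcal E+CN.$$

Its quadratic variation has rate $4\sigma^2\mathcal E$. The drift of $\mathcal E^2$ is thus at most $-c\mathcal E^2+C'N^2$, and $\sup_tE_P\mathcal E^2\le CN^2$. Since $k_i\le N$,

$$\sum_i|\boldsymbol\phi_i|^2\le C(N+\mathcal E)^2+CN^2(N+\mathcal E).$$

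It follows that $\Phi^2\le CN^2$.

(c) Let the parameters range over a compact box on which $\mathbf F$ is analytic. The Fourier–Chebyshev coefficients of $\mathbf F$ and $\mathbf H$ decay exponentially. Truncation at order $L$ therefore gives

$$D\le CL^q,\qquad |w|\le C,\qquad \Phi^2\le D\bar\kappa,\qquad \delta^2\le C\bar\kappa e^{-2cL}.$$

Put $X=2+nT\bar\kappa/\sigma^2$ and $L=\lceil(\ln X)/(2c)\rceil$. The last term of Eq. (5) is then at most $Cs/n$, and the first is at most $C(s/n)\ln^{q+1}X$. This is Eq. (7).

### S4. Proof of Theorem 2

Write $\tau=t+T_0$ and $G=V-\sigma^2I$. The constants below depend only on the quantities listed in the theorem. We first show that noise forces the sampled nodes to explore every direction of the library.

**Lemma.** *There is $T_*\ge1$ such that, under both $P$ and $Q$, for all $\tau\ge T_*$,*

$$\Pr\{G\not\succeq c\,m\tau I\}\le Ce^{-cm\tau}.$$

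*Proof.* Let $\mathbf y_l$ collect the states of a sampled node $l$ and its neighbors. It lies on a torus of dimension at most $\nu(k_0+1)$. Under both laws, $d\mathbf y_l=\mathbf v_l\,dt+\sigma\,d\mathbf W$ with an adapted drift satisfying $|\mathbf v_l|\le C$. This follows from (C1) and the projection of the readout. Also, $\boldsymbol\phi_l$ is a bounded Lipschitz function of $\mathbf y_l$, uniformly in $l$.

Fix a unit vector $\mathbf u$. By (C2) and boundedness, a set $M'$ of at least $cm$ sampled nodes has $\langle(\mathbf u\cdot\boldsymbol\phi_l)^2\rangle\ge\gamma/2$. By the Lipschitz bound, each $l\in M'$ has a cube of fixed half-width $\rho_0$, centered at some $\mathbf y_l^*$, on which $(\mathbf u\cdot\boldsymbol\phi_l)^2\ge\gamma/8$.

We use a weight function of the kind familiar from Carleman estimates [17]. Choose a smooth function $p_1$ on the circle with $p_1'=1$ outside $(-\rho_0,\rho_0)$. Put

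$$p(\mathbf y)=\sum_ap_1(y_a-y^*_{l,a}),\qquad h_l=Ae^{\mu p}.$$

Outside the cube, $|\nabla p|\ge1$. For $|\mathbf v|\le C$ we have

$$\tfrac{\sigma^2}2\nabla^2h_l+\mathbf v\cdot\nabla h_l\ge A\mu e^{\mu p}\Big(\tfrac{\sigma^2}2\mu|\nabla p|^2+\tfrac{\sigma^2}2\nabla^2p-C|\nabla p|\Big).$$

Choosing first $\mu$ and then $A$ large makes this at least 1 outside the cube. Inside the cube it is bounded below. Hence, everywhere,

$$\tfrac{\sigma^2}2\nabla^2h_l+\mathbf v\cdot\nabla h_l\ge1-C_1(\mathbf u\cdot\boldsymbol\phi_l)^2.$$

Apply Itô's formula to $\sum_{l\in M'}h_l(\mathbf y_l)$ on $[-T_0,t]$. Since the $h_l$ are bounded,

$$C_1\,\mathbf u^\top G\mathbf u\ge|M'|(\tau-C_2)+\mathcal N,$$

where $\mathcal N$ is a continuous martingale. By (C1), each node belongs to at most $k_0+1$ of the neighborhoods. The quadratic variation of $\mathcal N$ is therefore at most $Cm\tau$. The exponential martingale inequality gives $\Pr\{\mathcal N<-|M'|\tau/4\}\le e^{-cm\tau}$. For $\tau\ge T_*=\max(1,4C_2)$, we conclude that $\mathbf u^\top G\mathbf u\ge cm\tau$ except with this probability.

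Finally, $|G|\le Cm\tau$ always holds. A union bound over a fixed, sufficiently fine net of unit vectors thus proves the lemma, after reducing $c$. ∎

Since $V\succeq\sigma^2I$, the lemma gives $E|V^{-1}|^4\le C(m\tau)^{-4}$. The sampled nodes obey Eq. (1) under both laws, so

$$Z=V(\hat w-w)=-\sigma^2w+\sigma\sum_{l\in M}\int_{-T_0}^t\boldsymbol\phi_l\,d\mathbf W_l^\top.$$

The Burkholder–Davis–Gundy inequality [16] gives $E|Z|^4\le C(m\tau)^2$. By Cauchy–Schwarz, $E|\hat w-w|^2\le C/(m\tau)$. Projection cannot increase this error, and $|\boldsymbol\phi_i|\le C(1+k_i)$. Under both laws, therefore,

$$E\sum_{i\in S}|\mathbf e_i(t)|^2\le\frac{C\kappa_S}{m(t+T_0)}.\tag{S3}$$

Inserting this in Eq. (S1) proves Eq. (8).

For the time average, let $\mathcal L$ be the generator of Eq. (1). It is uniformly elliptic with Lipschitz coefficients on a compact torus, so it has a unique invariant probability measure. Let $R_\infty$ be the mean of $R$ under this measure. By the Fredholm alternative and Schauder estimates [18], the equation $\mathcal L\Psi=R-R_\infty$ has a $C^2$ solution. Under $Q$, Itô's formula gives

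$$\int_0^T(R-R_\infty)\,dt=\Psi(\mathbf x(T))-\Psi(\mathbf x(0))-\sum_{i\in S}\int_0^T\nabla_i\Psi\cdot\mathbf e_i\,dt-\sigma\int_0^T\nabla\Psi\cdot d\mathbf W.$$

The boundary terms are bounded. The two integrals have root-mean-square size $O(\sqrt T)$, by Eq. (S3) and the Itô isometry respectively. The constants in this step may depend on the network and on $R$. Dividing by $T$ completes the proof. ∎

### S5. Proof of Theorem 3

We construct one test that detects every machine. It uses the fact that a real node carries information about $\lambda$ which the machine has not yet received.

*Reduction to a Gaussian problem.* Let $z_l(t)$ be the first component of $\mathbf x_l(t)-\mathbf x_l(-T_0)-\int_{-T_0}^t\mathbf f_l\,dt'$, where $\mathbf f_l$ is the known part of the drift. Paths on a torus are lifted to $\mathbb R^\nu$. For a healthy node, $dz_l=b_l\lambda\,dt+\sigma\,dW_l$.

For $t\ge0$, introduce an auxiliary signal $dz_*=b_i\lambda\,dt+\sigma\,dW_*$ with fresh noise. Given $\lambda$, it is independent of the network and has the same law under $P$ and $Q$. Including it therefore does not change $\Delta$. Below, $P$ and $Q$ include the average over $\lambda$.

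Let $\mathcal G_t$ be generated by:

- the $z_l$ with $l\in\mathcal O_0$, up to time 0;
- the $z_l$ with $l\in\mathcal O\setminus\{i\}$, and $z_*$, up to time $t$;
- the initial states, the noise in the other components, and the machine's private randomness.

The variables in the last item are independent of $\lambda$ and of the listed signals. Because the observed sets are closed, the machine's output up to time $t$ is $\mathcal G_t$-measurable. Under $Q$, so is $z_i$ up to time $t$.

Under both laws, the posterior of $\lambda$ given $\mathcal G_t$ is normal. Denote its mean by $\mu(t)$. Its precision is

$$\pi(t)=\pi_0+Bt/\sigma^2,\qquad\pi_0=1+B_0T_0/\sigma^2.$$

Define $t_j$ by $\pi(t_j)=\pi_j=2^j\pi_0$, and write $\mu_j=\mu(t_j)$. Put

$$u_j=\sqrt{\pi_j}\,(\lambda-\mu_j),\qquad\xi_j=\sqrt{2\pi_j}\,(\mu_{j+1}-\mu_j).$$

Both variables are standard normal and independent of $\mathcal G_{t_j}$. The variable $\xi_j$ is $\mathcal G_{t_{j+1}}$-measurable, and $u_j=(\xi_j+u_{j+1})/\sqrt2$.

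*The test.* Put $\ell_j=t_j-t_{j-1}=\sigma^2\pi_j/(2B)$ and $\rho=b_i/\sqrt{2B}$, so that $\rho^2\le1/2$. For an integer $J\ge1$ with $t_{J+1}\le T$, define

$$\zeta_j=\frac{z_i(t_j)-z_i(t_{j-1})-b_i\mu_j\ell_j}{\sigma\sqrt{\ell_j}},\qquad\Gamma=\sum_{j=1}^J\zeta_j\xi_j,$$

$$\mathcal A=\Big\{\Gamma\ge\frac{\rho J}{\sqrt8},\ \ \sum_{j=1}^J\zeta_j^2\le3J\Big\}.$$

*The repaired network.* Under $Q$, the variable $\zeta_j$ is $\mathcal G_{t_j}$-measurable. Successive conditioning shows that $\exp(a\Gamma-\frac{a^2}2\sum_j\zeta_j^2)$ has mean 1 for every $a$. Taking $a=\rho/(3\sqrt8)$ and using Markov's inequality gives

$$Q(\mathcal A)\le e^{-\rho^2J/48}\le\frac{18}{\rho^2J}.$$

*The intact network.* Under $P$, we have $\zeta_j=n_j+\rho u_j$. The $n_j$ are independent standard normal variables, independent of all the $u_j$ and $\xi_j$. Also $u_j\xi_j=(\xi_j^2+\xi_ju_{j+1})/\sqrt2$. The variables $\xi_j^2-1$ and $\xi_ju_{j+1}$, for $1\le j\le J$, are centered and pairwise uncorrelated, with variances 2 and 1. Hence

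$$E\Gamma=\frac{\rho J}{\sqrt2},\qquad\operatorname{Var}\Gamma=J+\tfrac32\rho^2J\le\tfrac74J.$$

The $\zeta_j$ are centered and jointly normal, with covariance $\delta_{jk}+\rho^22^{-|j-k|/2}$. Thus $\sum_j\zeta_j^2$ has mean at most $3J/2$ and variance at most $11J/2$. Two applications of Chebyshev's inequality give

$$P(\mathcal A)\ge1-\frac{14}{\rho^2J}-\frac{22}{9J}\ge1-\frac{16}{\rho^2J}.$$

*Conclusion.* Combining the two bounds,

$$E_\lambda\Delta(T)\ge P(\mathcal A)-Q(\mathcal A)\ge1-\frac{68B}{b_i^2J}.$$

Take $J=\lceil136B/b_i^2\rceil$. Then the right side is at least $1/2$, and $t_{J+1}\le2^{J+1}\sigma^2\pi_0/B\le T_\dagger$. ∎

### S6. Proof of Proposition 4

Let $\mathcal V_l\subseteq\mathbb R^D$ be the span of $\boldsymbol\phi_l(t)$ over $-T_0\le t\le0$. The original trajectory is analytic in $t$, so $\boldsymbol\phi_l(t)\in\mathcal V_l$ at all later times.

In a set of $m+1$ nodes, call $l$ exceptional if $\mathcal V_l$ is not contained in the sum of the other $m$ spaces. For each exceptional node, choose a vector of $\mathcal V_l$ outside that sum. These vectors are linearly independent, so at most $D$ nodes are exceptional. By symmetry and a union bound, with probability at least $1-sD/(m+1)$ we have $\mathcal V_i\subseteq\sum_{l\in M}\mathcal V_l$ for all $i\in S$.

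The least-squares residual is zero, so $(\hat w-w)^\top$ vanishes on $\sum_{l\in M}\mathcal V_l$. The original trajectory therefore solves the repaired equations, and uniqueness of solutions completes the proof. ∎
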